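# Subcritical instability and chaos in the weakly dissipative Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study proves that the cubic complex Ginzburg–Landau equation, with no mode truncation, has chaotic solutions just beyond the modulational threshold whenever dissipation is weak enough. They coexist with stable modulated waves, which later lose stability in a subcritical Hopf bifurcation. With a suitable saturable gain, the equation has a robust attractor of Lorenz type.

---

This study deals with the way chaos arises from a modulationally unstable monochromatic wave. Moon [1] integrated a two-mode truncation of the Ginzburg–Landau equation (GL) at one value of the dissipation. He observed a subcritical jump to a Lorenz-like attractor, saw a similar jump in a simulation of GL itself, and found no homoclinic connection behind it. Lorenz-type models for the same regime had been derived formally by Malomed and Nepomnyashchy [2] and by Clerc, Coullet and Tirapegui [3], who described their homoclinic route to chaos.

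The rigorous results known to us require a change of the equation: a forcing term together with genericity assumptions [4], a quintic term with broken phase symmetry [5], or a large third-order dispersion [6]. For the Kuramoto–Sivashinsky and Navier–Stokes equations, chaotic invariant sets have been validated by computer [7]. Here we prove chaos for the unmodified cubic equation of Ref. [1], at every sufficiently weak dissipation and without computer assistance. For a saturable gain we also prove chaos on an open set of initial data.

The equation we consider is

$$\Psi_t=(\epsilon a+i)\Psi_{xx}+i|\Psi|^2\Psi+\epsilon\, g(|\Psi|^2)\Psi,\qquad g(I)=\frac{1-I}{1+\gamma(I-1)},\tag{1}$$

with $\epsilon>0$, $a>0$ and $0\le\gamma<1$. The cubic equation of Ref. [1] is the case $a=1$, $\gamma=0$. As there, solutions are even and $2\pi/q$-periodic. We work in $H^1$ and identify functions that differ by a constant phase, so that a single-frequency wave is a fixed point.

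The plane wave $\Psi=e^{it}$ is unstable for $q<q_{th}$. We measure the distance from this threshold by $r$:

$$q_{th}^2=\frac{2(1-a\epsilon^2)}{1+a^2\epsilon^2},\qquad \frac{2}{q^2}=\frac{2}{q_{th}^2}+\epsilon^2 r .\tag{2}$$

**Theorem 1.** *Let $a=1$ and $\gamma=0$. There are numbers $4<r_1<r_2<14$ such that the following holds for all sufficiently small $\epsilon$.*

*(i) A symmetric pair of modulated single-frequency waves branches off at $q_{th}$. They are asymptotically stable for $q_c<q<q_{th}$ and lose stability in a subcritical Hopf bifurcation at $r=14+O(\epsilon^{1/2})$, that is, at*

$$q_c=\sqrt2\,(1-8\epsilon^2)+O(\epsilon^{5/2}).\tag{3}$$

*(ii) At some $q\in(q_c,q_{th})$ the plane wave has a symmetric pair of homoclinic orbits.*

*(iii) For every $r\in[r_1,r_2]$ the stable waves coexist with a compact invariant set of positive topological entropy. On this set a Poincaré map is semiconjugate to the full shift on two symbols, and every periodic sequence is realized by a periodic orbit.*

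The symbols record whether successive modulation pulses peak at $x=0$ or at $x=\pi/q$. Every order of pulses therefore occurs.

**Theorem 2.** *For $(a,\gamma,r)$ in a neighborhood of $(\frac{25}{16},\frac5{32},\frac{1215}{32})$ and all sufficiently small $\epsilon$, there is an open set of initial data that is attracted to a compact invariant set containing the plane wave. Along every orbit from this open set, the linearized flow preserves a field of two-dimensional cones and expands areas in them exponentially. In particular, every such orbit has a positive Lyapunov exponent.*

This is the pseudohyperbolicity that makes the Lorenz attractor robustly chaotic [8]. Theorem 2, unlike Theorem 1, uses Tucker's computer-assisted theorem [9].

We begin with a cosine expansion in which all harmonics are kept. The leading terms below are a Lorenz model of the kind found in Refs. [2,3]. What has to be added is control of the higher harmonics, whose damping is no stronger in order of magnitude than the slow dynamics.

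**Lemma 1.** *Let $(a,\gamma,r)$ range over a compact set. For small $\epsilon$ there are coordinates $(X,Y,Z,w)$ centered at the plane wave, with $w$ in the $H^1$ span of the harmonics $n\ge2$, in which Eq. (1) reads*

$$\begin{aligned}X'&=Y,& Y'&=-(1+2a)Y+(r-Z-X^2)X,\\ Z'&=-Z+(4+2a-4\gamma)X^2,\qquad& w'&=Lw/2\epsilon,\end{aligned}\tag{4}$$

*up to remainders. The prime is the derivative in $\tau=\epsilon q^2t$, and*

$$\|e^{\tau L/2\epsilon}\|\le Ce^{-(4a+1/2)\tau}\tag{5}$$

*with $C$ independent of $\epsilon$. On any fixed ball, the remainders and each of their derivatives in $(X,Y,Z,w,r)$ are $O(\epsilon^{1/2})$. The half-period shift reverses $X$ and $Y$ and fixes $Z$.*

*Proof.* Put $y=qx$, $\kappa=2/q^2$ and $\sigma=t/\kappa$, so that $\tau=2\epsilon\sigma$. Let $\langle\cdot\rangle$ be the spatial mean. Write $\Psi=\langle\Psi\rangle(1+\psi)$ and $M=\langle|\Psi|^2\rangle$, and set

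$$I=\frac{M|1+\psi|^2}{1+\langle|\psi|^2\rangle},\qquad N=(iI+\epsilon g(I))(1+\psi).$$

Modulo the phase, Eq. (1) is exactly

$$\psi_\sigma=2(i+\epsilon a)\psi_{yy}+\kappa\,[N-(1+\psi)\langle N\rangle],\qquad
M'=\kappa\langle Ig(I)\rangle-\frac{2aM\langle|\psi_y|^2\rangle}{1+\langle|\psi|^2\rangle}.\tag{6}$$

All nonlinear terms are analytic on $H^1$ near $\psi=0$, $M=1$. The Taylor remainders below therefore obey the same bounds after differentiation.

On the real and imaginary parts of the $n$th harmonic, the linearization is

$$L_n=2\begin{pmatrix}-\epsilon(an^2+\kappa)&n^2\\ \kappa-n^2&-\epsilon an^2\end{pmatrix}.$$

The condition $\det L_1=0$ gives $q_{th}$, and $\kappa=1+\epsilon^2(r+a+a^2)+O(\epsilon^4)$. Let $L$ be the direct sum of the $L_n$, $n\ge2$, taken at $\kappa=1$. These blocks are uniformly diagonalizable, with eigenvalues

$$-\epsilon(2an^2+1)\pm i\,[4n^2(n^2-1)-\epsilon^2]^{1/2}.$$

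This gives Eq. (5).

For real $\psi$ and $\epsilon=0$, the square bracket in Eq. (6) is

$$iM\left[2\psi+3(\psi^2-\langle\psi^2\rangle)+\psi^3-\langle\psi^3\rangle-5\psi\langle\psi^2\rangle\right]+O(\psi^4).$$

We substitute

$$\psi=(U+iV)\cos y+\tfrac14U^2\cos2y+\epsilon^{5/2}w,\qquad M=1-\epsilon^2Z,$$

with $U=\sqrt2\,\epsilon X$ and $V=\sqrt2\,\epsilon^2(Y+(a+1)X)$. Terms quadratic in the first harmonic have no $\cos y$ component. Hence

$$\begin{aligned}U_\sigma&=2V-2\epsilon(a+1)U+O(\epsilon^3),\\
V_\sigma&=2(\kappa M-1)U-2\epsilon aV-\tfrac74U^3+\tfrac34U^3+O(\epsilon^{7/2}),\\
M'&=1-M-(a+2-2\gamma)U^2+O(\epsilon^3),\end{aligned}\tag{7}$$

where $\frac34U^3$ comes from the second harmonic. These are the first three equations of (4).

In the higher harmonics the terms of order $\epsilon^2$ cancel, leaving

$$w_\sigma=Lw+\epsilon^{1/2}f(X,Y)+\epsilon X\mathcal Bw+O(\epsilon^{3/2}).$$

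Here $f$ is a polynomial with values in the harmonics 2 and 3. The operator $\mathcal B$ is bounded and connects harmonic $n$ only with $n\pm1$, because it arises from multiplication by $\cos y$.

The spectra of neighboring blocks of $L$ are more than a unit apart. We can thus solve $L\mathcal T-\mathcal TL=\mathcal B$ block by block, with $\mathcal T$ bounded uniformly in $\epsilon$. Since $X_\sigma$ and $Y_\sigma$ are $O(\epsilon)$, the normal-form variable

$$\tilde w=w+\epsilon^{1/2}L^{-1}f+\epsilon X\mathcal Tw$$

satisfies $\tilde w_\sigma=L\tilde w+O(\epsilon^{3/2})$. We rename it $w$. All substitutions respect the half-period shift. ∎

By Eq. (5) and Gronwall's inequality, the flow of GL is $O(\epsilon^{1/2})$-close in $C^1$ to the product flow (4) on bounded intervals of $\tau$. Its time maps are compact by parabolic smoothing.

Until the proof of Theorem 2 we take $a=1$ and $\gamma=0$, so that

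$$X''+3X'=(r-Z-X^2)X,\qquad Z'=6X^2-Z.\tag{8}$$

*Proof of Theorem 1(i).* The fixed points $X^2=r/7$, $Z=6r/7$ have the characteristic polynomial

$$\lambda^3+4\lambda^2+(3+2r/7)\lambda+2r .$$

They are stable for $0<r<14$. At $r=14$ the roots are $-4$ and $\pm j$, where $j=i\sqrt7$, and the complex pair crosses with $d\,\mathrm{Re}\lambda/dr=3/161$.

At $r=14$, put $X^2=2e^{\phi}$ and $D=d/d\tau$. Eliminating $Z$ gives

$$(D^2+7)(D+4)\phi+\tfrac12(D+1)\phi'^2+4(D+7)(e^\phi-1-\phi)=0 .$$

Insert $\phi=(\alpha e^{j\tau}+\phi_2\alpha^2e^{2j\tau}+\text{c.c.})+\phi_0|\alpha|^2+\cdots$ with $\alpha'=c|\alpha|^2\alpha$. The second order gives $\phi_0=-5/4$ and $\phi_2=1/(4j)$. The third order gives

$$2j(j+4)c+14(1+j)\phi_2+4(j+7)(\phi_0+\phi_2+\tfrac12)=0 .$$

Thus $c=(21-195j)/644$ and $\mathrm{Re}\,c=3/92>0$. The bifurcation is subcritical.

We now pass to GL. By Eq. (5), the resolvent of $L/2\epsilon$ is uniformly bounded on $\mathrm{Re}\lambda\ge-1$. Near $r=0$, the symmetric Lyapunov–Schmidt equation is therefore $X[r-7X^2+O(\epsilon^{1/2})]=0$. Its error term is smooth in $(X^2,r)$ and vanishes at $(0,0)$ by Eq. (2). The pitchfork is thus supercritical, with stable branches.

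Away from $r=0$, the fixed points and their stability persist by the implicit function theorem and the resolvent bound. So does the transversal crossing. The coefficient $c$ is determined by the critical eigenvectors, the second and third derivatives of the vector field, and the resolvents at zero and at twice the critical eigenvalue [10]. All of these change by $O(\epsilon^{1/2})$. The Hopf theorem for semilinear parabolic equations [10] completes the proof. ∎

To find the origin of the chaos, we follow the branch $X>0$ of the unstable manifold of the origin $O$ of Eq. (8), for $4\le r\le14$. Shooting arguments for such loops are well established [11]. We need two further facts: that a loop forms between $r=4$ and $r=14$, and that it is nondegenerate.

Let $R(p)=r-3p-p^2$ have the roots $\ell>0$ and $\ell_-=-3-\ell$. Then $1\le\ell<2.54$, and the eigenvalues at $O$ are $\ell$, $-1$ and $\ell_-$. With $p=X'/X$ and $\xi=X^2$,

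$$p'=-h,\qquad \xi'=2p\xi,\qquad Z'=6\xi-Z,\qquad h:=\xi+Z-R(p),\tag{9}$$

$$h'=Z'+\xi'-(2p+3)h=(7+2p)\xi-R-(2p+4)h.\tag{10}$$

The separatrix leaves $(p,\xi,Z)=(\ell,0,0)$ with $Z\sim6\xi/(2\ell+1)$ and $(4\ell+3)h\sim Z'+\xi'$. It has three properties.

(a) *While $p\ge0$, we have $h>0$, $Z'>0$ and $2pZ\le Z'\le2\ell Z$. Moreover, $p$ reaches zero.*

The identity $(e^\tau Z')'=12e^\tau p\xi$ gives $Z'>0$, and Eq. (10) then keeps $h$ positive. Since $p$ decreases, comparison with $(e^\tau Z)'=6e^\tau\xi$ gives the two bounds. If $p$ stayed positive, $k=h/p$ would obey
$$k'\ge k^2-(2p+3)k+2(Z+\xi).$$
Either $p$ has a positive limit and $\xi\to\infty$, or $p\to0$ and $Z+\xi>R\to r\ge4$. In both cases $k$ would blow up in finite time, which is impossible.

(b) *The function $W=p+Z/6$ has $W'<0$ at $p=0$, and afterwards as long as $h\ge0$.*

We have

$$W'=\tfrac16Z'-h=R-\tfrac76Z=r+4p-p^2-7W,\qquad (e^{7\tau}W')'=2e^{7\tau}(p-2)h.\tag{11}$$

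So $e^{7\tau}W'$ starts from zero, increases while $p>2$, and then decreases. If $W'\ge0$ at $p=0$, then $W$ has been nondecreasing and $W\ge\ell$. This would give $W'\le r-7\ell=\ell(\ell-4)<0$, a contradiction.

(c) *If $h$ has a first zero, then $h<0$ afterwards for as long as $p<0$.*

At that zero $p<0$ by (a), and $Z'<0$ by (b). The identity for $e^\tau Z'$ keeps $Z'$ negative, and Eq. (10) gives the claim.

The separatrix is therefore of one of three types.

- It is *returning* if $h$ has a zero.
- It is *crossing* if $h>0$ until $p<\ell_-$. Then $p\to-\infty$ in finite time and $X$ changes sign.
- Otherwise $p$ decreases to a finite negative limit. Then $\xi,Z\to0$ and $p\to\ell_-$, so the orbit is *homoclinic*.

The first two types are open conditions on $r$. Below we write $s=-p$, so that $s'=h$.

**Lemma 2.** *The separatrix is returning at $r=4$ and crossing at $r=14$.*

*Proof.* Let $r=4$, so $\ell=1$. By Eq. (11), $W'<0$ from the start, and hence $h>\xi-R/7$. Wherever $p>0$ and $\xi\ge\frac{11}7(1-p^2)$, this gives $h>\frac7{11}\xi$, so $\xi+\frac{11}7p^2$ decreases. That quantity starts at $\frac{11}{7}$. Therefore $\xi\le\frac{11}7(1-p^2)$ while $p\ge0$.

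At $h=2$, Eq. (10) now gives $h'\le-1+\frac{15}7p-10p^2<0$. So the orbit reaches $s=0$ with $h<2$ and $\xi\le\frac{11}7$.

Put $m=1-s^2/4$. While $0<h<2m$, integration of $d\ln\xi/ds=-2s/h$ gives $\xi\le\frac{11}7m^2$. At a first contact $h=2m>0$ we would have

$$(h-2m)'=(7-2s)\xi-(4m+3s)+(3s-4)h\le(3s-1)m-3s<0,$$

which is impossible. Thus $h$ vanishes no later than $s=2$.

Now let $r=14$. Direct differentiation shows that

$$K=\tfrac12\xi(p+3)^2+\tfrac14(\xi+Z-14)^2+\tfrac1{24}Z^2\quad\text{obeys}\quad K'=\tfrac7{12}Z(12-Z).$$

Initially $K=49$. By (b), $Z$ reaches 12 while $p>0$. Using $Z'\le2\ell Z$, we find $K\ge49+21/\ell>57.25$ at that moment, that is,

$$\tfrac12\xi(p+3)^2+\tfrac14(\xi-2)^2>51.25 .\tag{12}$$

Equation (11) reads $W'=18-7W-(p-2)^2$. Hence $W\le18/7$, and $p\le4/7$ at this moment.

If $\xi\le7$, the left side of (12) is below 51. If $\xi>7$ and $h\le27/4$, put $b=p^2+3p$. Then $\xi\le\frac{35}4-b$, and the left side is at most

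$$(\tfrac{35}4-b)(\tfrac92+b)+\tfrac14(\tfrac{27}4-b)^2=\tfrac{3249}{64}+\tfrac78b-\tfrac34b^2<51.1 .$$

So $\xi>7$ and $h>27/4$. Both bounds last until $p=0$, since $\xi$ increases and $h'\ge8$ at $h=27/4$.

For $0\le s\le7/2$ we claim that $h>\hat h:=(27-s^2)/4$. While this holds,

$$\xi\ge7(1-s^2/27)^4\ge6-\tfrac35s^2,$$

where the last step uses convexity in $s^2$ and the tangent at $s^2=9/2$. At a first contact,

$$(h-\hat h)'=(7-2s)\xi-R+(\tfrac52s-4)\hat h\ge1+\tfrac{s}{40}(23s^2-88s+75)\ge1-\tfrac s4>0 .$$

This proves the claim. In particular $h>7-s$ at $s=7/2$.

Finally, $e=h-\xi=Z-R$ satisfies

$$\frac{de}{ds}=3+2s-\frac{7e+R}{h},\qquad h'=3h+(2s-7)e-R .$$

At $s=0$ we have $e>-2$, because $Z>12$. On $[0,2]$ we have $R/h<3$, so $de/ds>2s$ wherever $e\le0$. Hence $e>0$ at $s=2$.

After that, $e$ cannot vanish while $4h>R$. This inequality follows from $h>\hat h$ up to $s=7/2$. Beyond that point it follows from $h\ge7-s$, since $4(7-s)-R=s^2-7s+14>0$. At a first contact $h=7-s$ with $7/2\le s\le6$, we would then have $(h+s)'\ge4h-R>0$, which is impossible. So $h$ stays positive until $p=-6<\ell_-$. ∎

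Let $r_-$ be the supremum of the returning values in $[4,14]$, and let $r_+$ be the infimum of the crossing values above $r_-$. Then $4<r_-\le r_+<14$, and the separatrix is homoclinic for all $r\in[r_-,r_+]$. The saddle index $\nu=1/\ell$ is less than one there. Since $Z'\ge-Z$, both loops enter $O$ along the positive $Z$ axis, which is the leading stable direction.

We use the standard form of the Poincaré map near such a pair of loops (Ref. [12], Sec. 13.8; Ref. [13], Sec. 2). A small section across the positive $Z$ axis has coordinates $(u,v)$ in which $u=0$ is the local stable manifold and points with $u>0$ follow the branch $X>0$. For nearby $r$,

$$\bar u=\operatorname{sgn}u\,\big[-\mu+A|u|^\nu+o(|u|^\nu)\big],\qquad \bar v=v_*\operatorname{sgn}u+O(|u|^\nu),\tag{13}$$

uniformly in $v$ and $r$, with $\mu$, $A$ and $v_*$ continuous in $r$. At a loop $\mu=0$. There the separatrix value $A$ is a positive multiple of the final $u$ component of the variational solution that leaves $O$ like $e^{-\tau}$ along the positive $Z$ axis.

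Earlier proofs that $A\ne0$ in systems of this type use a nearly integrable limit [13] or a computer [14]. We use instead the positivity of $2\times2$ minors, an idea familiar from monotone cyclic feedback systems [15].

**Lemma 3.** *For $r\in[r_-,r_+]$ we have $A>0$.*

*Proof.* Put $B=Z+\xi/2$ and $P=p+13/2$. On the loop $h$, $B$ and $P$ are positive, and

$$p'=R-B-\tfrac12\xi,\qquad \xi'=2p\xi,\qquad B'=P\xi-B .\tag{14}$$

As $\tau\to-\infty$,

$$\frac{B'}{h}\to\frac{(2\ell+13)(4\ell+3)}{4\ell+14}\in(2\ell+2,\ 2\ell+13).\tag{15}$$

So $\Theta=Ph-B'/2$ is initially positive. At a zero of $\Theta$, Eqs. (10) and (14) give

$$\Theta'=h\left(11P+\tfrac12\xi-h\right)=h\left(11P+\frac{B}{2P}\right)>0 .$$

Hence $\Theta>0$ on the whole loop.

The variational solution in question is $(\delta p,\delta\xi,\delta B)\sim e^{-\tau}(-\frac1{2\ell+2},0,1)$. Its minors with the velocity are

$$D_1=p'\delta\xi-\xi'\delta p,\qquad D_2=p'\delta B-B'\delta p,\qquad D_3=\xi'\delta B-B'\delta\xi .$$

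All three are initially positive, $D_2$ because of Eq. (15). They satisfy $hD_3=B'D_1-\xi'D_2$ and

$$D_1'=-3D_1+D_3,\quad D_2'=PD_1-(2p+4)D_2-\tfrac12D_3,\quad D_3'=-\xi D_1+2\xi D_2+(2p-1)D_3 .$$

Using the linear relation, and writing dots for coefficients whose signs do not matter, we obtain

$$D_3'=\frac{Z'}{p}D_1+(\cdots)D_3,\qquad D_2'=\frac{\Theta}{h}D_1+(\cdots)D_2,\qquad D_1'=-\frac{\xi'}{h}D_2+(\cdots)D_1 .$$

While $p>0$, the first of these and $D_1'=-3D_1+D_3$ keep $D_1$ and $D_3$ positive. Then $D_1$, and by the second equation $D_2$, are positive up to and including $p=0$. For $p\le0$, the second and third equations have nonnegative couplings. Thus $D_1,D_2>0$ for all time.

The loop ends at the saddle $(\ell_-,0,0)$ of Eq. (14). Its stable manifold is a graph $p=S(\xi,B)$, which represents the local stable manifold of $O$ in $X>0$. Linearization at the saddle gives

$$S_B=\frac1{2\ell+4}>0,\qquad S_\xi=\frac{\frac12+PS_B}{4\ell+9}>0 .$$

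Modulo the velocity, which is tangent to this graph, our variation equals $-(0,D_1,D_2)/h$. It therefore points strictly into $p>S$. This is the side of larger $X'$, that is, $u>0$. ∎

*Proof of Theorem 1(ii) and (iii).* For $r$ near $[r_-,r_+]$, the separatrix passes close to $(\ell_-,0,0)$. If it lies above the graph $S$, then $p$ turns upward and the orbit is returning. If it lies on or below the graph, it is homoclinic or crossing, respectively, by (c). So $\mu<0$ at returning values and $\mu>0$ at crossing values. Both signs occur arbitrarily close to $[r_-,r_+]$.

By Lemma 1, the plane wave of GL is hyperbolic with one unstable direction. Its local invariant manifolds depend continuously on $r$ and approach those of the product flow as $\epsilon\to0$. Their splitting is thus a continuous function of $r$ that still takes both signs for small $\epsilon$. It has a zero, which proves (ii).

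For (iii) we use the homoclinic explosion of Refs. [16], in the form of covering relations [17]. Take a crossing value of $r$ close to $r_+$, so that $\mu>0$ is small, and fix $v_0>|v_*|$. Consider the boxes

$$Q_\pm=\{\delta\le\pm u\le\mu/2,\ |v|\le v_0\}.$$

Since $A>0$ and $\nu<1$, we have $A(\mu/2)^\nu\gg\mu$. For small $\delta$, Eq. (13) then sends the left edge of each box into $\bar u<-\mu/2$ and the right edge into $\bar u>\mu/2$. It sends both boxes into $|\bar v|<v_0$. The return times are bounded, and by taking $\mu$ small we make them so long that the right side of Eq. (5) is below $1/2$.

These inequalities are strict and the returns are transversal. They therefore hold for $r$ in an interval $[r_1,r_2]\subset(4,14)$. For small $\epsilon$ they also hold for the Poincaré map of GL on $\hat Q_\pm=Q_\pm\times\{\|w\|\le1\}$. This map is continuous and compact, and $\|\bar w\|<1$.

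Given signs $(s_k)_{k\in\mathbb Z}$, define a map of $\prod_k\hat Q_{s_k}$ into itself by

$$(u_k,v_k,w_k)\mapsto\big(\pi_k(u_k-\bar u_k+u_{k+1}),\ \bar v_{k-1},\ \bar w_{k-1}\big),$$

where $\pi_k$ is the nearest-point projection onto the $u$ interval of $Q_{s_k}$. The Schauder–Tychonoff theorem gives a fixed point. The edge inequalities prevent any $u_k$ from being an endpoint, so $\bar u_k=u_{k+1}$. The fixed point is thus an orbit with the prescribed itinerary.

For a periodic sequence, the same argument with a cyclic index gives a periodic orbit. The complete orbits in $\hat Q_+\cup\hat Q_-$ form a compact invariant set, and the forward itinerary maps it onto the full shift. The Poincaré map therefore has entropy at least $\ln2$, and the flow has positive entropy because the return times are bounded. Since $r_2<14$, the modulated waves are still stable. ∎

We next compare with the Lorenz system itself.

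*Proof of Theorem 2.* Consider the classical equations in the time $\theta$,

$$\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3 .$$

The substitution

$$\tau=\tfrac83\theta,\qquad X=\tfrac{3}{8\sqrt2}x_1,\qquad Z=\tfrac9{64}\left(10x_3-\tfrac12x_1^2\right)$$

turns them into the first three equations of (4), with $1+2a=33/8$, $4+2a-4\gamma=13/2$ and $r=1215/32$. These are the parameters of the theorem.

By Tucker's theorem [9], together with Ref. [18], these equations have a singular-hyperbolic attractor $\Lambda$ containing the origin. This means that over $\Lambda$ there is a continuous invariant dominated splitting $E^s\oplus E^c$, where the line $E^s$ is contracted and areas in the plane $E^c$ grow exponentially. We must check that $E^c$ also dominates the higher harmonics, which by Eq. (5) decay like $e^{-18\theta}$.

The function $F=x_2^2+(x_3-28)^2$ obeys $\dot F\le-2F+\frac{32}{15}28^2$. Hence $F<29^2$ on $\Lambda$. The off-diagonal entries of the symmetric part of the Jacobian are $(38-x_3)/2$, $x_2/2$ and $0$, and they form a vector of length below $19.5$. The largest eigenvalue of that symmetric part is thus at most

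$$-5.5+\sqrt{4.5^2+19.5^2}<15 .$$

No vector grows faster than $e^{15\theta}$. Since areas in $E^c$ grow, no vector of $E^c$ decays faster than a constant times $e^{-15\theta}$. Therefore $E^c$ dominates $E^s\oplus\{w\}$, uniformly in $\epsilon$.

Choose $T$ so that the time-$T$ product map expands areas in $E^c$ by at least 4, has domination ratio at most $1/4$, and at least halves $\|w\|$. Extend the splitting continuously to a small trapping neighborhood $\mathcal N$ of $\Lambda$, and put $\mathcal U=\mathcal N\times\{\|w\|<1\}$.

For nearby parameters and small $\epsilon$, the time-$T$ map of GL is $C^1$-close to a product map with the same bounds, up to small errors. It sends the closure of $\mathcal U$ into $\mathcal U$ and preserves a narrow cone field around $E^c$. It at least doubles the projected area of every plane in these cones. The derivative of its $n$th iterate therefore has norm at least a constant times $2^{n/2}$ everywhere in $\mathcal U$. The map is compact, so $\mathcal U$ is attracted to a compact invariant set. ∎

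Several points of comparison with Ref. [1] follow. At $\epsilon=0.1$, the leading term of Eq. (3) gives $q_c\approx1.30$, close to the value $1.31$ reported there for the full equation. The two-mode truncation, however, is not asymptotically correct. It omits the term $\frac34U^3$ in Eq. (7), which moves the Hopf threshold from $r=14$ to $r=62$. Also, the homoclinic connection that was not found in Ref. [1] does exist in GL when dissipation is weak enough.

Some of the numerical picture remains unproved. For the cubic equation we have not shown that the chaotic set is attracting, or that it persists as far as $q_c$. The attractor of Theorem 2 needs the saturable gain, and we do not claim that it is transitive. Stability refers to even perturbations, and the bound on $\epsilon$ is not explicit.

In conclusion, the weakly dissipative cubic GL has chaotic solutions of arbitrarily small modulation amplitude. They are created by a homoclinic connection of the plane wave while the modulated periodic waves are still stable, and those waves then lose stability subcritically. With a suitable saturable gain, the same instability produces a robustly chaotic attractor in the full infinite-dimensional system.
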